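\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\vr}{\varrho}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of the stability of a background magnetic field for the 3D compressible MHD equations with anisotropic dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gao, Hu, Peng and Wu recently proved that a constant magnetic field is nonlinearly stable in $H^m(\R^3)$, $m\ge3$, for the compressible magnetohydrodynamic (MHD) equations with horizontal viscosity and magnetic diffusion in one direction. We give a short, self-contained proof of their theorem. The main point is that the full gradient of the linearized total pressure is dissipated, including its vertical component. With this quantity in the dissipation functional, two elementary inequalities control the energy estimate up to a single integral, and an explicit $2\times2$ matrix weight removes that integral.
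\end{abstract}

\tableofcontents

\section{Introduction}

In an electrically conducting fluid, a uniform magnetic field couples the velocity to the perturbation of the field, and the pressure couples it to the density. Friction acting on one unknown is therefore felt by the others. As a result, an equilibrium can be stable even when viscosity and resistivity act in only a few directions.

We consider this phenomenon for the compressible MHD system
\begin{equation}\label{mhd}
\left\{
\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\rho(\p_tu+u\cdot\nabla u)-\p_1^2u-\p_2^2u-\nabla\dv u+\nabla P(\rho)=B\cdot\nabla B-\tfrac12\nabla|B|^2,\\
&\p_tB+u\cdot\nabla B-\p_1^2B=B\cdot\nabla u-B\dv u,\\
&\dv B=0
\end{aligned}
\right.
\end{equation}
in $\R^3$, with density $\rho$, velocity $u$ and magnetic field $B$. The pressure $P$ is smooth on $(0,\infty)$, with $P'>0$ and $P'(1)=1$. This includes the law $P(\rho)=\rho^3/3$ treated in \cite{GHPW} and the laws $\rho^\gamma/\gamma$ mentioned there.

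To study solutions near the equilibrium $(1,0,e_2)$, where $e_2=(0,1,0)$, set
\[
\vr:=\rho-1,\qquad b:=B-e_2,\qquad V:=(\vr,u,b).
\]
Up to a constant, the total pressure $P(\rho)+\frac12|B|^2$ is the sum of a linear part and a remainder,
\[
q:=\vr+b_2,\qquad Q:=P(1+\vr)-P(1)-\vr+\tfrac12|b|^2 .
\]
With $\dot f:=\p_tf+u\cdot\nabla f$ and $L:=\p_1^2+\p_2^2+\nabla\dv$, the Cauchy problem for \eqref{mhd} becomes
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\dot\vr+\rho\dv u=0,\\
&\rho\dot u-Lu+\nabla(q+Q)-B\cdot\nabla b=0,\\
&\dot b-\p_1^2b+B\dv u-B\cdot\nabla u=0,\\
&\dv b=0,\qquad V|_{t=0}=V_0=(\vr_0,u_0,b_0).
\end{aligned}
\right.
\end{equation}
A \emph{solution} on $[0,T]$ is required to satisfy
\[
V\in C([0,T];H^m),\qquad (\p_1u,\p_2u,\dv u,\p_1b)\in L^2(0,T;H^m),\qquad \inf\rho>0 .
\]
Our purpose is to give a short proof of the following result.

\begin{theo}\label{main}
For every integer $m\ge3$ there are constants $\delta_0,C>0$, depending only on $m$ and $P$, with the following property. If $\dv b_0=0$ and $\|(\vr_0,u_0,b_0)\|_{H^m}^2\le\delta_0$, then \eqref{sys} has a unique global solution, and for all $t\ge0$,
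\begin{equation}\label{est}
\begin{aligned}
&\|(\vr,u,b)(t)\|_{H^m}^2+\int_0^t\|(\p_1u,\p_2u,\dv u,\p_1b)\|_{H^m}^2\,d\tau\\
&\qquad+\int_0^t\|(\p_1\vr,\p_2\vr,\p_2b,\p_3(\vr+b_2))\|_{H^{m-1}}^2\,d\tau
\le C\|(\vr_0,u_0,b_0)\|_{H^m}^2 .
\end{aligned}
\end{equation}
\end{theo}

\begin{rema}
For $P(\rho)=\rho^3/3$, and without the term $\p_3(\vr+b_2)$, this is Theorem 1.1 of Gao, Hu, Peng and Wu \cite{GHPW}. We know of no other proof of their theorem, and we use no estimate from their paper.
\end{rema}

\begin{rema}
The extra term in \eqref{est} is the reason the proof is short. In \cite{GHPW}, the momentum equation is substituted for $\p_3\vr$ inside each difficult integral, often more than once. Every substitution creates new time derivatives to estimate, and the resulting correction to the energy consists of fifteen integrals. Here the bound on $\p_3(\vr+b_2)$ replaces all of these substitutions, and the nonlinear correction is the single expression \eqref{defC}.
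\end{rema}

The proof has two ingredients. First, $\nabla q$ and $\p_2b$ are orthogonal, so one test of the momentum equation gives dissipation for both. In the highest-order estimate we may then treat $\p_3^m\vr$ as $-\p_3^mb_2$, which is diffused in $x_1$. Second, the terms that still resist a direct estimate form a quadratic form in $(\p_3^mb_1,\p_3^mb_2)$ whose matrix is, to leading order, a time derivative. They disappear together when the energy is weighted by a suitable matrix.

Both ingredients have precedents. Recovering dissipation through a cross term in the energy goes back to Matsumura and Nishida \cite{MN} and to Shizuta and Kawashima \cite{SK}. For incompressible MHD, stabilization by a background field was proved in the ideal case in \cite{BSS}, and with partial dissipation in \cite{RWXZ,WZ21}, among many other works. The anisotropic inequalities we need are of the kind used in \cite{CW,WZ21}. For compressible MHD with full viscosity and no resistivity, two-dimensional results are in \cite{WW,WZ22,Zhu}. In that fully viscous setting the total pressure is a known good unknown: see Dong, Wu and Zhai \cite{DWZ}, Wu and Zhai \cite{WZhai}, who use the same linear combination as we do, and Li, Li, Wu and Xu \cite{LLWX}.

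The closest work is \cite{GHPW}, and we take three ideas from it. These are to convert vertical derivatives of the density into those of $b_2$, to trade $\dv u$ and $\p_2u$ for time derivatives (compare also \cite{RWXZ}), and to pair each weighted magnetic term with a weighted velocity term so that no derivative is lost. Cubic corrections of this kind are an instance of the modified energy method; see for example \cite{HITW}. What we add is the dissipation of $\nabla q$ for the degenerate system \eqref{mhd}, the product estimates that it yields, and the reduction of the remaining cancellations to one matrix identity.

\medskip
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R^3)$, and $\|f\|_{H^s}^2=\sum_{|\beta|\le s}\|\p^\beta f\|^2$. Integrals without limits are over $\R^3$. Also $\nabla_h=(\p_1,\p_2)$ and $w_h=(w_1,w_2)$. The constants in $\lesssim$ and $O(\cdot)$ depend only on $m$ and $P$.

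Section \ref{sec-outline} describes the argument. Section \ref{sec-est} proves the a priori estimate, and Section \ref{sec-proof} combines it with the local theory.

\section{Difficulties and outline of the approach}\label{sec-outline}

Let $E$ be the $H^m$ norm of $V$, and let $D^2$ stand for the quantity integrated in time in \eqref{est}. We seek a functional $\mathcal E\simeq E^2$ such that $\ddt\mathcal E+cD^2\lesssim ED^2$. The difficulty lies in the derivatives $(R,U,W)=\p_3^m(\vr,u,b)$. The dissipation contains both horizontal derivatives of $U$, but only one of $W$ and none of $R$.

\medskip
\textbf{Step 1: Dissipation of the total pressure.}
The linearized momentum equation is
\[
\p_tu-Lu+(\nabla q-\p_2b)=0 .
\]
Since $\dv b=0$, testing with $\nabla q-\p_2b$ controls $\nabla q$ and $\p_2b$ separately in $H^{m-1}$. In particular $\|R+W_2\|\lesssim D$.

\medskip
\textbf{Step 2: Reduction to one integral.}
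By Step 1, each component of $(R,U,W)$ is a sum of functions $f$ for which either $f$ or $\p_1f$ is $O(D)$ in $L^2$. This is enough to bound the nonlinear terms by $ED^2$, with the exception of
\begin{equation}\label{defI}
\mathcal I:=\int\Big\{\big(m\sigma-\tfrac12\dv u\big)W_1^2+\p_2u_1\,W_1W_2+(2m+1)\,\sigma\,W_2^2\Big\}\,dx,
\qquad \sigma:=\p_2u_2-\dv u .
\end{equation}

\textbf{Step 3: A matrix weight.}
Up to quadratic terms and $\p_1^2b$, the functions $-\dv u$, $\p_2u_1$ and $\sigma$ are equal to $\dot\vr$, $\dot b_1$ and $\dot b_2$. Hence $\mathcal I$ is essentially $\frac12\int\dot KW\cdot W\,dx$, where
\begin{equation}\label{defK}
K:=\begin{pmatrix}2mb_2+\vr&b_1&0\\ b_1&(4m+2)b_2&0\\0&0&0\end{pmatrix}.
\end{equation}
We therefore subtract from the energy the quantity
\begin{equation}\label{defC}
\mathcal C:=\frac12\int\big(\rho\,KU\cdot U+KW\cdot W\big)\,dx .
\end{equation}
The same symmetric matrix acts on $U$ and $W$, so the terms containing $B\cdot\nabla U$ and $B\cdot\nabla W$ combine without loss of derivatives. The third row of $K$ vanishes, so the pressure and the viscosity meet only horizontal derivatives of $KU$.

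\section{Global in time estimates}\label{sec-est}

We work with the norms
\[
E:=\|V\|_{H^m},\qquad D_0:=\|(\nabla_hu,\dv u,\p_1b)\|_{H^m},\qquad D_1:=\|(\nabla q,\p_2b)\|_{H^{m-1}},
\]
and put $D:=(D_0^2+D_1^2)^{1/2}$. The goal of this section is the following a priori estimate.

\begin{prop}\label{apriori}
Let $m\ge3$. There are $\varepsilon_0>0$ and $C_0\ge1$, independent of $T$, such that every solution of \eqref{sys} on $[0,T]$ with $\sup_{[0,T]}E\le\varepsilon_0$ satisfies
\[
E(t)^2+\int_0^tD(\tau)^2\,d\tau\le C_0^2E(0)^2,\qquad 0\le t\le T .
\]
\end{prop}

Throughout the section, $V$ is a solution with $E$ so small that $E\le1$ and $|V|\le\frac12$. We compute as if $V$ were smooth. The routine mollification that justifies this is given in Remark \ref{justify}.

We use the embedding $H^2\subset L^\infty$ and two classical calculus inequalities \cite[Chapter 2]{Majda}, \cite[Chapter 13]{Taylor}. For integers $s\ge2$,
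\begin{equation}\label{sob}
\|\p^\beta f\,\p^\gamma g\|\lesssim\|f\|_{H^s}\|g\|_{H^s},\qquad |\beta|+|\gamma|\le s .
\end{equation}
If $\Phi$ is smooth on $\{|V|\le\frac12\}$, then $\|\Phi(V)-\Phi(0)\|_{H^m}\le C_\Phi E$. In particular, multiplication by $\Phi(V)$ is bounded on $H^{m-1}$ and on $H^m$. We also need two well-known anisotropic inequalities (compare \cite{CW,WZ21}).

\begin{lemm}
Whenever the right-hand sides are finite,
\begin{align}
\|fg\|&\lesssim\big(\|f\|\,\|\p_1f\|\,\|g\|_{H^1}\|\p_2g\|_{H^1}\big)^{1/2},\label{an2}\\
\int|fgh|\,dx&\lesssim\big(\|f\|\,\|\p_1f\|\,\|g\|\,\|\p_2g\|\big)^{1/2}\|h\|_{H^1}.\label{an3}
\end{align}
\end{lemm}

\begin{proof}
Fix $x_3$ and let $|\cdot|_2$ be the $L^2$ norm in $(x_1,x_2)$. We have $f^2\le2\int_\R|f\p_1f|\,dx_1$ and $g^2\le2\int_\R|g\p_2g|\,dx_2$. Multiplying these and integrating over the plane gives
\[
|fg|_2^2\le4\,|f|_2\,|\p_1f|_2\,|g|_2\,|\p_2g|_2 .
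\]
Now use H\"older's inequality in $x_3$ and the bound $\sup_{x_3}|\varphi|_2\lesssim\|\varphi\|_{H^1}$, with $\varphi=g,\p_2g$ for \eqref{an2} and with $\varphi=h$ for \eqref{an3}.
\end{proof}

Call a function $g$ \emph{dissipated} if $\|g\|_{H^{m-1}}\lesssim D$. Such a function also satisfies $\|g\|_{L^\infty}\lesssim D$. Since $\vr=q-b_2$, $\p_3u_3=\dv u-\nabla_h\cdot u_h$ and $\p_3b_3=-\nabla_h\cdot b_h$,
\begin{equation}\label{diss}
\nabla_hV,\quad\nabla q,\quad\dv u,\quad\p_3u_3,\quad\p_3b_3\quad\text{are dissipated.}
\end{equation}

\begin{lemm}\label{quadratic}
For $|\beta|\le m$ and $|\gamma|\le m-2$,
\begin{equation}\label{quad}
\big\|\,|\p^\beta V|\,|\p^\gamma V|\,\big\|\lesssim ED .
\end{equation}
Moreover $\dot V$ is dissipated, and
\begin{equation}\label{quad2}
\|Q\|_{H^m}+\|V\otimes\nabla V\|_{H^{m-1}}\lesssim ED,\qquad
\|\p_t(\vr,b)\|_{H^{m-1}}\lesssim D_0+ED .
\end{equation}
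\end{lemm}

\begin{proof}
Let $g$ be a component of $\p^\gamma V$. Then $\|g\|_{H^2}\lesssim E$, and $\|\p_2g\|_{H^1}\lesssim D$ by \eqref{diss}. As $\vr=q-b_2$, it suffices to bound $\|g\,\p^\beta\phi\|$ for each component $\phi$ of $(q,u,b)$. If $\phi=q$ and $\beta\ne0$, this norm is at most $\|g\|_{L^\infty}\|\p^\beta q\|\lesssim ED$. In every other case $\|\p_1\p^\beta\phi\|\le D$, and \eqref{an2} applies. This proves \eqref{quad}.

Since $m\ge3$, the condition $|\beta|+|\gamma|\le m$ forces $\min(|\beta|,|\gamma|)\le m-2$. Leibniz's rule and \eqref{quad} therefore give $\|V\otimes V\|_{H^m}+\|V\otimes\nabla V\|_{H^{m-1}}\lesssim ED$. The bound on $Q$ follows because $Q=\Phi(\vr)\vr^2+\frac12|b|^2$ with $\Phi$ smooth.

By \eqref{sys}, both $\p_t(\vr,b)$ and $(\dot\vr,\dot b)$ differ from $(-\dv u,\ \p_1^2b+\p_2u-e_2\dv u)$ by linear combinations of entries of $V\otimes\nabla V$. This gives the second bound in \eqref{quad2} and shows that $(\dot\vr,\dot b)$ is dissipated. Finally $\|Lu\|_{H^{m-1}}\lesssim D_0$, so $\dot u=\rho^{-1}(Lu-\nabla q-\nabla Q+\p_2b+b\cdot\nabla b)$ is dissipated too.
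\end{proof}

Now let $\alpha\in\{0,me_1,me_2,me_3\}$ and $(R,U,W):=\p^\alpha(\vr,u,b)$. Differentiating \eqref{sys} gives
\begin{equation}\label{dsys}
\left\{
\begin{aligned}
&\dot R+\rho\dv U=f_1,\\
&\rho\dot U-LU+\nabla\p^\alpha(q+Q)-B\cdot\nabla W=f_2,\\
&\dot W-\p_1^2W+B\dv U-B\cdot\nabla U=f_3,
\end{aligned}
\right.
\end{equation}
with the commutators
\begin{align*}
f_1&=-[\p^\alpha,u\cdot\nabla]\vr-[\p^\alpha,\vr]\dv u,\\
f_2&=-\rho\,[\p^\alpha,u\cdot\nabla]u-[\p^\alpha,\vr]\dot u+[\p^\alpha,b\cdot\nabla]b,\\
f_3&=-[\p^\alpha,u\cdot\nabla]b-[\p^\alpha,b]\dv u+[\p^\alpha,b\cdot\nabla]u .
\end{align*}
Put
\[
\mathcal E_\alpha:=\frac12\int(R^2+\rho|U|^2+|W|^2)\,dx,\qquad
\mathcal D_\alpha:=\|(\nabla_hU,\dv U,\p_1W)\|^2 .
\]
We test \eqref{dsys} with $(R,U,W)$. Using $\dv B=0$, $\p^\alpha q=R+W_2$ and the transport formulas
\begin{equation}\label{transport}
\ddt\int\rho\varphi\,dx=\int\rho\dot\varphi\,dx,\qquad
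\ddt\int\varphi\,dx=\int(\dot\varphi+\varphi\dv u)\,dx,
\end{equation}
we obtain
\begin{equation}\label{energy}
\ddt\mathcal E_\alpha+\mathcal D_\alpha
=\mathcal N_\alpha+\int(\p^\alpha Q-\vr R-b\cdot W)\dv U\,dx
=\mathcal N_\alpha+O(ED^2).
\end{equation}
The last step is Lemma \ref{quadratic}, and
\[
\mathcal N_\alpha:=\int\Big\{\tfrac12(R^2+|W|^2)\dv u+f_1R+f_2\cdot U+f_3\cdot W\Big\}\,dx .
\]

\subsection{Vertical derivative estimates}

In this subsection $\p^\alpha=\p_3^m$, and $\mathcal I$, $\sigma$, $K$, $\mathcal C$ are defined by \eqref{defI}--\eqref{defC}.

\subsubsection{Preparatory tools}

For $w\in\{u,b\}$ and a component $\phi$ of $V$, Leibniz's rule gives
\begin{equation}\label{leibniz}
\begin{aligned}
{}[\p_3^m,w\cdot\nabla]\phi&=\sum_{k=1}^m\Big\{\binom mk\p_3^kw_h\cdot\p_3^{m-k}(\nabla_h\phi)+\binom m{k-1}\p_3^k\phi\;\p_3^{m-k}(\p_3w_3)\Big\},\\
[\p_3^m,\phi]g&=\sum_{k=1}^m\binom mk\p_3^k\phi\;\p_3^{m-k}g .
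\end{aligned}
\end{equation}
The functions $\nabla_h\phi$, $\p_3w_3$, $\dv u$ and $\dot u$ are dissipated. Hence, apart from the bounded factor $\rho$, each component of $f_1,f_2,f_3$ is a linear combination of products
\begin{equation}\label{form}
\p_3^k\phi\;\p_3^{m-k}g,\qquad 1\le k\le m,\quad\phi\text{ a component of }V,\quad g\text{ dissipated}.
\end{equation}
Applying \eqref{sob} with $s=m-1$ to $\p_3\phi$ and $g$, we get
\begin{equation}\label{fbound}
\|\p_3^k\phi\;\p_3^{m-k}g\|\lesssim ED,\qquad\text{and so}\qquad\|(f_1,f_2,f_3)\|\lesssim ED .
\end{equation}

\begin{lemm}\label{cubic}
Let $k,\phi,g$ be as in \eqref{form}, and let $\psi$ be a component of $V$. If $k<m$, or if one of $\phi,\psi$ is a component of $u$, then
\begin{equation}\label{cub}
\int|\p_3^k\phi\;\p_3^{m-k}g\;\p_3^m\psi|\,dx\lesssim ED^2 .
\end{equation}
Moreover, for every component $\chi$ of $V$ or of $\p_1V$, and all $i,j$,
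\begin{equation}\label{d1}
\int\p_1\chi\,W_iW_j\,dx=O(ED^2).
\end{equation}
\end{lemm}

\begin{proof}
If $k\le m-2$, then \eqref{cub} follows from \eqref{quad} and $\|\p_3^{m-k}g\|\lesssim D$.

Let $k\ge m-1$. When $k=m$ we may assume, by symmetry, that $\phi$ is a component of $u$. For both values of $k$ we then have
\[
\|\p_2\p_3^k\phi\|\lesssim D,\qquad\|\p_3^{m-k}g\|_{H^1}\le\|g\|_{H^2}\lesssim D .
\]
If $\psi$ is a component of $(u,b)$, then $\|\p_1\p_3^m\psi\|\le D$, and \eqref{an3} gives \eqref{cub}. With $q$ in place of $\psi$, \eqref{cub} follows from \eqref{fbound} and $\|\p_3^mq\|\le D$. Together these cover $\psi=\vr=q-b_2$.

For \eqref{d1}, integrate by parts in $x_1$. The result is at most $2\|\chi W\|\,\|\p_1W\|$ in absolute value, and $\|\chi W\|\lesssim ED$ by \eqref{quad}.
\end{proof}

The next lemma carries out Step 3 of the outline.

\begin{lemm}\label{corrector}
We have $\ddt\mathcal C=\mathcal I+O(ED^2)$.
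\end{lemm}

\begin{proof}
Test the second equation of \eqref{dsys} with $KU$ and the third with $KW$. Since $K$ is symmetric and $\dv B=0$,
\[
\int\big\{(B\cdot\nabla W)\cdot KU+(B\cdot\nabla U)\cdot KW\big\}\,dx=-\int(B\cdot\nabla K)U\cdot W\,dx .
\]
With \eqref{transport}, this yields
\begin{equation}\label{Cid}
\ddt\mathcal C=\frac12\int\dot KW\cdot W\,dx+I_1+I_2+I_3,
\end{equation}
where
\begin{align*}
I_1&=\int\Big\{\tfrac12\rho\,\dot KU\cdot U-(B\cdot\nabla K)U\cdot W\Big\}\,dx,\\
I_2&=\int\Big\{f_2\cdot KU+\big(f_3-B\dv U+\tfrac12W\dv u\big)\cdot KW\Big\}\,dx,\\
I_3&=\int\Big\{\big(\p_3^m(q+Q)-\dv U\big)\dv(KU)-\nabla_hU:\nabla_h(KU)-\p_1W\cdot\p_1(KW)\Big\}\,dx .
\end{align*}
The matrix $K$ is linear in $V$. By \eqref{diss} and Lemma \ref{quadratic}, the entries of $\nabla_hK$, $\dot K$ and $B\cdot\nabla K=\p_2K+b\cdot\nabla K$ are dissipated. Thus $I_1=O(ED^2)$ by \eqref{cub} with $k=m$.

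In $I_2$ we have $\|KU\|+\|KW\|\lesssim ED$ by \eqref{quad}. The factors multiplying $KU$ and $KW$ are $O(D)$ in $L^2$ by \eqref{fbound} and the definition of $D$. Thus $I_2=O(ED^2)$.

In $I_3$ only horizontal derivatives of $KU$ occur, because $(KU)_3=0$. We have
\[
\|\nabla_h(KU)\|+\|\p_1(KW)\|\lesssim\|K\|_{L^\infty}D+\|\nabla_hK\|_{L^\infty}E\lesssim ED .
\]
The other factors are $O(D)$ in $L^2$ by \eqref{quad2} and the definition of $D$. Thus $I_3=O(ED^2)$.

It remains to identify the first term in \eqref{Cid}. By \eqref{sys}, pointwise,
\[
(\dot\vr,\dot b_1,\dot b_2)=(-\dv u,\ \p_2u_1,\ \sigma)+\p_1^2(0,b_1,b_2)+O(|V||\nabla V|).
\]
Insert this into
\[
\tfrac12\dot KW\cdot W=\big(m\dot b_2+\tfrac12\dot\vr\big)W_1^2+\dot b_1W_1W_2+(2m+1)\dot b_2W_2^2
\]
and integrate. The first summand gives exactly $\mathcal I$. The second gives $O(ED^2)$ by \eqref{d1}. The third is bounded by a constant times $\||V||W|\|\,\||\nabla V||W|\|$, which is $O(E^2D^2)$ by \eqref{quad}.
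\end{proof}

\subsubsection{The estimate for the vertical derivative}

\begin{lemm}\label{vertical}
For $\alpha=me_3$ we have $\ddt(\mathcal E_\alpha-\mathcal C)+\mathcal D_\alpha=O(ED^2)$.
\end{lemm}

\begin{proof}
By \eqref{energy} and Lemma \ref{corrector}, it suffices to show that $\mathcal N_\alpha=\mathcal I+O(ED^2)$. Expand $f_1,f_2,f_3$ by \eqref{leibniz}. Estimate \eqref{cub} covers all of $f_2\cdot U$. It also covers every term of $f_1R$ and $f_3\cdot W$, except those in which $k=m$ and $\p_3^m$ falls on $\vr$ or $b$. The exceptional terms of $f_1$ and $f_3$ are, respectively,
\[
-(m\p_3u_3+\dv u)R\qquad\text{and}\qquad-(m\p_3u_3+\dv u)W+W_1\p_1u+W_2\p_2u .
\]
Therefore
\[
\mathcal N_\alpha=\int\Big\{(W_1\p_1u+W_2\p_2u)\cdot W-\big(m\p_3u_3+\tfrac12\dv u\big)(R^2+|W|^2)\Big\}\,dx+O(ED^2).
\]
By \eqref{diss}, the derivatives of $u$ in this integral are $O(D)$ in $L^\infty$, and $\|R+W_2\|+\|W_3\|\lesssim D$. So we may replace $R$ by $-W_2$ and $W_3$ by $0$, at the cost of $O(ED^2)$. Next write $\p_3u_3=-\sigma-\p_1u_1$, and discard the terms with a factor $\p_1u$ by \eqref{d1}. What remains is
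\[
\int\Big\{\p_2u_1\,W_1W_2+\p_2u_2\,W_2^2+\big(m\sigma-\tfrac12\dv u\big)(W_1^2+2W_2^2)\Big\}\,dx .
\]
This equals $\mathcal I$, because $\p_2u_2-\dv u=\sigma$.
\end{proof}

\subsection{Horizontal derivative estimates}

\begin{lemm}\label{horizontal}
For $\alpha\in\{0,me_1,me_2\}$ we have $\ddt\mathcal E_\alpha+\mathcal D_\alpha=O(ED^2)$.
\end{lemm}

\begin{proof}
By \eqref{energy} we need only bound $\mathcal N_\alpha$. If $\alpha=0$, the commutators vanish, and \eqref{quad} gives $|\mathcal N_0|\le\|\dv u\|\,\||V|^2\|\lesssim ED^2$.

Let $\alpha=me_j$ with $j\in\{1,2\}$. Apart from the factor $\rho$, the commutators are sums of products $\p^\beta g\,\p^\gamma\nabla V$ with $|\beta|+|\gamma|=m-1$, where $g$ is a component of $\p_jV$, $\dv u$ or $\dot u$. Each such $g$ is dissipated, so $\|(f_1,f_2,f_3)\|\lesssim ED$ by \eqref{sob}. Since $\|\p_j^mV\|\lesssim D$ and $\|\dv u\|_{L^\infty}\lesssim E$, we conclude that $\mathcal N_\alpha=O(ED^2)$.
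\end{proof}

\subsection{Enhanced dissipation estimates}

\begin{lemm}\label{enhanced}
Let $G:=\nabla q-\p_2b$. Then $\ddt\langle u,G\rangle_{H^{m-1}}+D_1^2\lesssim D_0D+ED^2$.
\end{lemm}

\begin{proof}
Gradients are orthogonal to divergence-free fields, so $\|G\|_{H^{m-1}}=D_1$. The momentum equation reads
\[
\p_tu+G=Lu+F,\qquad F:=-u\cdot\nabla u-\vr\dot u-\nabla Q+b\cdot\nabla b,
\]
and $\|F\|_{H^{m-1}}\lesssim ED$ by Lemma \ref{quadratic} and \eqref{sob}. Integrating by parts in $\langle u,\p_tG\rangle_{H^{m-1}}$, we find
\begin{equation}\label{cross}
\ddt\langle u,G\rangle_{H^{m-1}}+D_1^2
=\langle Lu+F,G\rangle_{H^{m-1}}-\langle\dv u,\p_tq\rangle_{H^{m-1}}+\langle\p_2u,\p_tb\rangle_{H^{m-1}} .
\end{equation}
By \eqref{quad2}, each term on the right is $O((D_0+ED)D)$.
\end{proof}

\subsection{Proof of Proposition \ref{apriori}}

For a small $\kappa\in(0,1)$ define
\[
\mathcal E:=\sum_{\alpha\in\{0,me_1,me_2,me_3\}}\mathcal E_\alpha-\mathcal C+\kappa\langle u,G\rangle_{H^{m-1}} .
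\]
By Plancherel's theorem, $\sum_\alpha\mathcal E_\alpha\simeq E^2$ and $\sum_\alpha\mathcal D_\alpha\ge cD_0^2$ for some $c>0$. Also $|\mathcal C|\lesssim E^3$ and $|\langle u,G\rangle_{H^{m-1}}|\lesssim E^2$. Hence $\mathcal E\simeq E^2$ when $\kappa$ and $\varepsilon_0$ are small. Lemmas \ref{vertical}, \ref{horizontal} and \ref{enhanced} give
\[
\ddt\mathcal E+cD_0^2+\kappa D_1^2\le C\kappa D_0D+CED^2\le C^2\kappa D_0^2+\Big(\frac\kappa4+C\varepsilon_0\Big)D^2 .
\]
Fix $\kappa$ so that also $(C^2+1)\kappa\le c$, and then $\varepsilon_0$ so that $C\varepsilon_0\le\kappa/4$. We obtain $\ddt\mathcal E+\frac\kappa2D^2\le0$, and integration in time proves the proposition. \qed

\section{Proof of Theorem \ref{main}}\label{sec-proof}

The local theory follows Friedrichs' method for symmetric systems (see \cite[Chapter 16]{Taylor}). We include the argument because the viscosity is degenerate. Let $J_\eta$ be convolution in $x$ with a standard even mollifier. We use Friedrichs' lemma \cite{Fr}: if $a\in W^{1,\infty}$ and $z\in H^{-1}$, then $\|[J_\eta,a]z\|\lesssim\|a\|_{W^{1,\infty}}\|z\|_{H^{-1}}$ for $0<\eta\le1$, and $[J_\eta,a]z\to0$ in $L^2$ as $\eta\to0$.

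\begin{lemm}\label{local}
There are $\varepsilon_1>0$ and $C_1\ge1$ such that, if $\|V_0\|_{H^m}\le\varepsilon_1$ and $\dv b_0=0$, then \eqref{sys} has a solution on $[0,1]$ with $E(t)\le C_1E(0)$. On any interval $[0,T]$, two solutions with the same data coincide.
\end{lemm}

\begin{proof}
Multiply the density equation by $P'(\rho)/\rho$. The evolution equations in \eqref{sys} take the form
\[
A_0(V)\p_tV+\sum_{j=1}^3A_j(V)\p_jV=\mathcal LV:=(0,Lu,\p_1^2b),
\]
where $A_0=\operatorname{diag}(P'(\rho)/\rho,\rho I,I)$ is positive definite and
\[
A_j=u_jA_0+\begin{pmatrix}0&P'(\rho)e_j^T&0\\ P'(\rho)e_j&0&e_jB^T-B_jI\\ 0&Be_j^T-B_jI&0\end{pmatrix}
\]
is symmetric. The operator $\mathcal L$ is nonpositive. More precisely, $\langle\mathcal LY,Y\rangle_{H^m}=-D_0[Y]^2$ and $\|\mathcal LY\|_{H^{m-1}}\lesssim D_0[Y]$, where $D_0[Y]$ denotes $D_0$ evaluated at $Y$.

\emph{Existence.} The problem
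\[
A_0(Y)\p_tV=J_\eta\Big(\mathcal LY-\sum_jA_j(Y)\p_jY\Big),\qquad Y=J_\eta V,\qquad V(0)=V_0,
\]
is an ordinary differential equation in a small ball of $H^m$. In that ball $\|\p_tV\|_{H^{m-1}}\lesssim E+D_0[Y]$. Apply $\p^\beta$ for $|\beta|\le m$ and test with $\p^\beta V$. The symmetry of the $A_j$ and the bound $\|[\p^\beta,A_j(Y)]z\|\lesssim E\|z\|_{H^{m-1}}$, $0\le j\le3$, which follows from \eqref{sob}, give
\[
\ddt\sum_{|\beta|\le m}\langle A_0(Y)\p^\beta V,\p^\beta V\rangle+2D_0[Y]^2\le CE^2(E+D_0[Y])\le D_0[Y]^2+C'E^2 .
\]
For small data, Gronwall's inequality shows that the approximations exist on $[0,1]$ and satisfy $\sup E^2+\int_0^1D_0[Y]^2\,dt\le C_1^2E(0)^2$, uniformly in $\eta$. By the Arzel\`a--Ascoli and Rellich theorems, a subsequence converges in $C([0,1];H^{m-1}_{\rm loc})$. The limit $V$ solves the evolution equations, obeys the same bound, and has $\p_tV\in L^2_tH^{m-1}$. The function $d=\dv b$ satisfies $\p_td+\dv(du)=\p_1^2d$ with zero data, so it vanishes.

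\emph{Continuity in $H^m$.} For $|\beta|\le m$, the function $Z=\p^\beta V\in L^\infty_tL^2$ has $\p_tZ\in L^2_tH^{-1}$ and solves
\begin{equation}\label{lin}
A_0(V)\p_tZ+\sum_jA_j(V)\p_jZ-\mathcal LZ=f
\end{equation}
for some $f\in L^2_tL^2$. By Friedrichs' lemma, $J_\eta Z$ solves \eqref{lin} with a right-hand side that tends to $f$ in $L^2_tL^2$. Since $\nabla_{t,x}V\in L^2_tL^\infty$, the $L^2$ energy estimate for $J_\eta Z-J_{\eta'}Z$ shows that $J_\eta Z$ is Cauchy in $C([0,1];L^2)$. Hence $V\in C([0,1];H^m)$.

\emph{Uniqueness.} Any two solutions $V,V'$ have $\nabla_{t,x}(V,V')\in L^2_tH^{m-1}\subset L^2_tL^\infty$. Their difference $Z$ solves \eqref{lin} with $|f|\le C|Z||\nabla_{t,x}V'|$, where $C$ depends on the two solutions. The $L^2$ energy estimate and Gronwall's inequality give $Z=0$.
\end{proof}

\begin{rema}\label{justify}
The same mollification justifies the computations of Section \ref{sec-est}. Apply $J_\eta$ to \eqref{dsys}, and test with $J_\eta(R,U,W)$ or with $(0,KJ_\eta U,KJ_\eta W)$. By Friedrichs' lemma, the commutators of $J_\eta$ with the coefficients tend to zero in $L^2_tL^2$. After the integrations by parts, the only derivatives of $(R,U,W)$ that remain are $\nabla_hU$, $\dv U$ and $\p_1W$, which lie in $L^2_tL^2$. Also $K,\nabla K\in L^\infty_{t,x}$ and $\dot K\in L^2_tL^\infty$. So \eqref{energy} and \eqref{Cid}, integrated in time, hold in the limit. Identity \eqref{cross} needs only $V\in C_tH^m$ and $\p_tV\in L^2_tH^{m-1}$.
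\end{rema}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\delta_0$ so that $C_0C_1\sqrt{\delta_0}\le\min(\varepsilon_0,\varepsilon_1)$. Suppose that the solution exists on $[0,n]$ with $E\le C_0E(0)$, which is trivially true for $n=0$. Lemma \ref{local} extends it to $[0,n+1]$ with $E\le C_1C_0E(0)\le\varepsilon_0$. Proposition \ref{apriori} then restores the bound $E\le C_0E(0)$ on $[0,n+1]$. By induction the solution is global, and
\[
E(t)^2+\int_0^tD(\tau)^2\,d\tau\le C_0^2E(0)^2\qquad\text{for all }t\ge0 .
\]
In view of \eqref{diss}, this implies \eqref{est}. Uniqueness is part of Lemma \ref{local}.
\end{proof}

\end{document}
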